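\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\cyc}{\operatorname{cyc}}

\title[Colour switches in hypercubes]{Monochromatic Paths and Hamilton Cycles with Few Colour Switches in Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Norine's conjecture and its strengthenings ask for paths with few colour switches in edge-coloured hypercubes. We study the spanning version of this problem. For fixed $r$, we show that every $r$-edge-colouring of $Q_n$ has a Hamilton cycle with at most $2^n/n^{1-o(1)}$ colour switches. The exponent is optimal. This answers, up to a factor $n^{o(1)}$, a question of Hollom, who left open even the bound $o(2^n)$. The main step is a partition of the cube into few monochromatic paths, obtained by resampling a random perfect matching. We also prove the one-switch conjecture of Feder and Subi for colourings that are invariant under the antipodal map.
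\end{abstract}

\maketitle

\section{Introduction}

The hypercube $Q_n$ has vertex set $\{0,1\}^n$, and its edges join vertices at Hamming distance one. The map $\tau$ that changes every coordinate sends each vertex to its \emph{antipode} and each edge to its \emph{opposite} edge. A red--blue colouring of the edges is \emph{antipodal} if opposite edges always get different colours, and \emph{symmetric} if they always get the same colour. A path or cycle has a \emph{colour switch} at a vertex if its two edges at that vertex have different colours.

How few switches can a path that crosses the cube have? The following three statements, each of which implies the one before, have shaped this question.

\begin{conjecture}\label{conj}
Let $n\ge2$, and colour the edges of $Q_n$ red and blue.
\begin{enumerate}
\item (Norine~\cite{Norine}) If the colouring is antipodal, some pair $v,\tau(v)$ is joined by a monochromatic path.
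\item (Feder--Subi~\cite{FS}) Some pair $v,\tau(v)$ is joined by a path with at most one switch.
\item (Leader--Long~\cite{LL}) The path in (2) can be chosen to have length $n$.
\end{enumerate}
\end{conjecture}

D\v{z}avoronok~\cite{Dz} proved (1) for colourings with few obstructing squares by a topological argument. Wu and Yang~\cite{WY} then proved it in full, and Djaljapayan~\cite{Dj} shortened their proof. Statements (2) and (3) are open. Feder and Subi~\cite{FS} and Solt\'esz~\cite{So} proved (2) under restrictions on the alternately coloured squares. Towards (3), the linear bounds of \cite{LL,Dv,KPSS} were improved by Hollom~\cite{Ho} to $O(\sqrt n)$ switches.

Hollom~\cite[Section~3]{Ho} also posed the spanning problem: determine the least $h(n)$ such that every $2$-edge-colouring of $Q_n$ has a Hamilton path with at most $h(n)$ switches. He recorded the following lower bound, with credit to Sarkies. Take a code of minimum distance $3$ with at least $2^n/(2n)$ words, colour the edges meeting the code red, and colour all other edges blue. No monochromatic path contains two codewords, so $h(n)\ge 2^n/(2n)-1$. He noted that it was unclear whether this is the right order, or even whether $h(n)=o(2^n)$.

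\subsection*{Preliminaries}
A single vertex counts as a monochromatic path. Logarithms are natural unless a base is shown, and $C$ denotes an absolute constant that may change between occurrences. We put
\[
\Lambda(n)=2^{\sqrt{2\log_2n}}(\log n)^2=n^{o(1)}.
\]

A \emph{fractional perfect matching} of a multigraph is a family of nonnegative edge weights $x_e$ with sum $1$ at every vertex. We write $H(x)=\sum_ex_e\log(1/x_e)$, and we also use $H$ for the Shannon entropy of a random variable. For $a,b,z\ge0$ let
\[
d(a,b)=a\log(a/b)-a+b\ge0,\qquad \varphi(z)=(1+z)\log(1+z)-z\log z.
\]
The function $\varphi$ is increasing and concave with $\varphi(0)=0$, so $\varphi(Kz)\le K\varphi(z)$ for $K\ge1$. For $0<z\le1$ we have $z\le\varphi(z)\le z\log(2e/z)$ and $\varphi(z)<2$. We shall also use
\begin{equation}\label{eq:basic}
\int_0^1\log(t+z)\,dt=\varphi(z)-1,\qquad\text{and}\qquad d(a,b)\ge La\ \text{ whenever }a>e^{L+1}b.
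\end{equation}

\subsection*{Our contribution}
We show that the lower bound above is correct up to a factor $n^{o(1)}$, for any fixed number of colours.

\begin{theorem}\label{thm:ham}
Let $n\ge2$. Every $r$-edge-colouring of $Q_n$ has a Hamilton cycle with at most $Cr^8\Lambda(n)2^n/n$ colour switches. In particular, $h(n)=2^n/n^{1-o(1)}$.
\end{theorem}

This follows from a result on monochromatic path partitions. The same example shows that it too is optimal up to a factor $n^{o(1)}$ for fixed $r\ge2$.

\begin{theorem}\label{thm:part}
Let $n\ge2$. In every $r$-edge-colouring of $Q_n$, the vertex set can be partitioned into at most $Cr^2\Lambda(n)2^n/n$ monochromatic paths.
\end{theorem}

Here is the idea. Choose a random perfect matching $M$, and record at each vertex the colour of its matching edge. Then choose a second matching $M'$ with the same record, conditionally independently of $M$. Every cycle of $M\cup M'$ is monochromatic. An entropy argument shows that there are few cycles, provided that each edge of $M$ has an end at which its colour is common. This condition is not automatic, since a colour may form a subgraph of small degree. We meet it by showing that the cube has almost perfect matchings avoiding any such subgraph.

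We do not settle Conjecture~\ref{conj}(2) or (3). Our last result proves (2) for the class of colourings at the other extreme from the antipodal ones.

\begin{theorem}\label{thm:sym}
In every symmetric red--blue colouring of $Q_n$, some vertex is joined to its antipode by a path with at most one colour switch.
\end{theorem}

The switch is necessary, as one sees by colouring the edges of one direction red and all others blue.

\section{Monochromatic paths in bipartite graphs}

This section is independent of the cube. Let $G$ be a bipartite multigraph with sides $U$ and $V$, each of size $m$. Suppose that its edges are divided into \emph{classes} $0,1,\dots,k$, where $k\ge1$, and that parallel edges lie in different classes. Given a fractional perfect matching $x$, let $p_v(i)$ be the total weight of the edges of class $i$ at the vertex $v$. We call class $i$ \emph{$\theta$-spread on $U$} if
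\[
x_e\le\theta\,p_u(i)\qquad\text{for every edge $e$ of class $i$, where $u$ is the end of $e$ in $U$.}
\]
Being $\theta$-spread on $V$ is defined in the same way.

\begin{proposition}\label{prop:round}
Let $0<\theta\le1$. Suppose that class $0$ has total weight at most $\theta m$, and that each other class is $\theta$-spread on $U$ or on $V$. Then $U\cup V$ can be partitioned into at most $Ckm\varphi(\theta)$ paths, each of which is a single vertex or uses only edges of one nonzero class.
\end{proposition}

We need a lower and an upper bound for the entropy of a random perfect matching. The lower bound is a standard consequence of the van der Waerden bound for permanents; compare \cite{LSW,CK}.

\begin{lemma}\label{lem:lower}
There is a random perfect matching $M$ of $G$ with $\Pr(e\in M)=x_e$ for all $e$ and $H(M)\ge H(x)-m$.
\end{lemma}

\begin{proof}
Delete the edges of weight zero. By Birkhoff's theorem, $x$ then lies in the relative interior of the perfect matching polytope. Hence the distribution of maximum entropy with marginals $x$ has the form $Z^{-1}\prod_{e\in M}a_e$ with all $a_e>0$. Multiplying all weights at a vertex by a constant does not change this distribution. Every edge lies in a perfect matching, so by the Sinkhorn--Knopp theorem~\cite{SK} we may assume that $a$ is a fractional perfect matching.

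Now $Z$ is the permanent of a doubly stochastic $m\times m$ matrix. The theorem of Egorychev and Falikman~\cite{Eg,Fa} gives $Z\ge m!/m^m\ge e^{-m}$. Therefore
\[
H(M)=\log Z+\sum_ex_e\log(1/a_e)\ge-m+H(x),
\]
by Gibbs' inequality at each vertex of $U$.
\end{proof}

The upper bound uses the random-order exposure of Radhakrishnan~\cite{Ra}, in the weighted form of Cuckler and Kahn~\cite{CK}. The idea of bounding the number of cycles by such an argument is due to Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDG}. For perfect matchings $M_0$ and $M$, let $\cyc(M_0,M)$ be the number of components of their union. A common edge is regarded as a cycle of length two.

\begin{lemma}\label{lem:upper}
Let $M$ be a random perfect matching of a simple bipartite graph with sides $U,V$ of size $m$. Let $y$ be a nonnegative edge weighting with sum $1$ at each vertex of $V$, which is positive on every edge that may occur in $M$.
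\begin{enumerate}
\item[(a)] We have $H(M)\le\E\sum_{e\in M}\bigl(\log(1/y_e)+\varphi(y_e)\bigr)-m$.
\item[(b)] Suppose that $y_e\le\mu_v$ whenever $v\in V$ is an end of $e$. Then, for every fixed perfect matching $M_0$,
\[
H(M)+(\log2)\,\E\cyc(M_0,M)\le\E\sum_{e\in M}\log(1/y_e)+2\sum_{v\in V}\varphi(\mu_v)-m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent uniform $t_v\in[0,1]$ for $v\in V$, independently of $M$. Reveal the edge $e(v)$ of $M$ at each $v\in V$ in decreasing order of $t_v$. When $v$ is reached, call an edge at $v$ \emph{available} if its end in $U$ is not yet matched. Let $a_v$ be the total $y$-weight of the available edges at $v$.

For a fixed order, choosing an available edge $e$ with probability $y_e/a_v$ at each step defines a measure of total mass at most $1$ on perfect matchings. Gibbs' inequality therefore gives
\[
H(M)\le\E\sum_v\log(a_v/y_{e(v)}).
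\]
Given $M$ and $t_v$, every edge at $v$ other than $e(v)$ is available with probability $t_v$. Thus $\E(a_v\mid M,t_v)\le t_v+y_{e(v)}$. Jensen's inequality and \eqref{eq:basic} give (a).

For (b), consider the union of $M_0$ and the edges revealed before $v$. The component of $v$ is a path from $v$ to an unmatched vertex of $U$. So at most one available edge at $v$ closes a cycle. Double the weight of this edge in the sequential choice above. The normalising factor at $v$ is now at most $a_v+\mu_v$, and $M$ uses a doubled weight exactly $\cyc(M_0,M)$ times. Hence
\[
H(M)\le\E\sum_v\log\bigl((a_v+\mu_v)/y_{e(v)}\bigr)-(\log2)\,\E\cyc(M_0,M).
\]
Since $\E(a_v+\mu_v\mid M,t_v)\le t_v+2\mu_v$ and $\varphi(2\mu_v)\le2\varphi(\mu_v)$, part (b) follows as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Delete the edges of weight zero, and take $M$ from Lemma~\ref{lem:lower}. Let $\chi_v$ be the class of the edge of $M$ at $v$, so that $\Pr(\chi_v=i)=p_v(i)$. Write $\chi$ for the vector of all the $\chi_v$, and $\chi_U$ for its restriction to $U$. Let $M'$ be a conditionally independent copy of $M$ given $\chi$.

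Call an edge of class $i$ \emph{consistent} if $\chi$ equals $i$ at both of its ends. The edges of class $i$ in $M$ form a perfect matching $M_i$ of the simple graph of consistent edges of class $i$, on the vertex set $\chi^{-1}(i)$. The same holds for $M'$. Thus every component of $M\cup M'$ lies in one class. The expected number of vertices with $\chi_v=0$ is at most $2\theta m$, and we take these as single-vertex paths. Every other component has a spanning path, so it suffices to bound the expected number of components in the nonzero classes.

Split the nonzero classes into a set $A$ of classes that are $\theta$-spread on $U$ and a set $B$ of classes that are $\theta$-spread on $V$. Put $w_e=\Pr(e\in M\mid\chi)$. This is a random fractional perfect matching supported on the consistent edges.

\smallskip
\emph{Step 1: a lower bound for $H(M\mid\chi)$.}
For $v\in V$ and a class $i$, define
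\[
s_v(i)=\sum_{\substack{e=uv\text{ of class }i\\ \chi_u=i}}\frac{x_e}{p_u(i)},\qquad \pi_v(i)=\Pr(\chi_v=i\mid\chi_U).
\]
Both are functions of $\chi_U$, and $\E s_v(i)=p_v(i)$. For a consistent edge $e=uv$ of class $i$, with $u\in U$ and $v\in V$, put
\[
y_e=\frac{x_e}{p_u(i)\,s_v(i)}.
\]
These weights have sum $1$ at every vertex of $V$. If $i\in A$, then
\[
y_e\le\mu_v:=\min\{1,\theta/s_v(\chi_v)\}.
\]
Define the nonnegative quantities
\[
D_1=\E\sum_{v\in V}\sum_id\bigl(\pi_v(i),s_v(i)\bigr),\qquad D_2=\E\sum_{e\text{ consistent}}d(w_e,y_e).
\]
In each of them, the linear terms of $d$ cancel in expectation. Hence
\begin{align*}
\sum_{v\in V}\E\log\frac1{s_v(\chi_v)}&=\sum_{v\in V}H(\chi_v\mid\chi_U)+D_1,\\
\E\sum_{e\in M}\log\frac1{y_e}&=\E H(w)+D_2.
\end{align*}
Every $e=uv\in M$ satisfies $x_e=p_u(\chi_u)s_v(\chi_v)y_e$, and $H(x)=\E\sum_{e\in M}\log(1/x_e)$. Therefore
\begin{align*}
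H(x)&=\sum_{u\in U}H(\chi_u)+\sum_{v\in V}H(\chi_v\mid\chi_U)+D_1+D_2+\E H(w)\\
&\ge H(\chi)+D_1+D_2+\E H(w).
\end{align*}
Since $H(\chi)+H(M\mid\chi)=H(M)\ge H(x)-m$, we obtain
\begin{equation}\label{eq:lower}
H(M\mid\chi)\ge\E H(w)-m+D_1+D_2.
\end{equation}

\smallskip
\emph{Step 2: the weights $w_e$ are usually small.}
Put $\mathcal E=\E\sum_ew_e\varphi(w_e)$. Write $\mathcal E=\mathcal E_0+\mathcal E_A+\mathcal E_B$ according to the class of $e$. Given $\chi$, apply Lemma~\ref{lem:upper}(a) to each $M_i$ with the weights $w$. Subadditivity of entropy gives $H(M\mid\chi)\le\E H(w)-m+\mathcal E$. By \eqref{eq:lower},
\begin{equation}\label{eq:D}
D_1+D_2\le\mathcal E.
\end{equation}

We now bound $\mathcal E_A$ in terms of $D_1$ and $D_2$. Let
\[
K=e^{17},\qquad K'=e^{16K+1},\qquad \Phi=\E\sum_{v\in V:\ \chi_v\in A}\varphi(\mu_v).
\]
Consider a consistent edge $e$ whose class is in $A$, with end $v\in V$. If $w_e\le Ky_e$, then $\varphi(w_e)\le K\varphi(\mu_v)$. Otherwise \eqref{eq:basic} gives $w_e\varphi(w_e)\le2w_e\le d(w_e,y_e)/8$. As $w$ has sum $1$ at $v$, it follows that
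\begin{equation}\label{eq:EA}
\mathcal E_A\le K\Phi+D_2/8.
\end{equation}

Next, conditioning on $\chi_U$ gives
\[
\Phi=\sum_{v\in V}\sum_{i\in A}\E\Bigl[\pi_v(i)\,\varphi\bigl(\min\{1,\theta/s_v(i)\}\bigr)\Bigr],
\]
where terms with $s_v(i)=0$ vanish. Abbreviate $\pi=\pi_v(i)$ and $s=s_v(i)$. If $\pi\le K's$, the expression in brackets is at most $K's\varphi(\theta/s)$. Otherwise it is at most $2\pi\le d(\pi,s)/(8K)$, by \eqref{eq:basic}. The function $s\mapsto s\varphi(\theta/s)$ is concave and increasing, and $\E s\le1$. Hence $\E[s\varphi(\theta/s)]\le\varphi(\theta)$, and
\begin{equation}\label{eq:Phi}
\Phi\le K'km\varphi(\theta)+D_1/(8K).
\end{equation}

Together, \eqref{eq:D}, \eqref{eq:EA} and \eqref{eq:Phi} give $\mathcal E_A\le Ckm\varphi(\theta)+\mathcal E/8$. The definitions of $w$ and $\mathcal E$ are symmetric in the two sides. Repeating the argument with $U$ and $V$ exchanged therefore gives the same bound for $\mathcal E_B$. Also $\mathcal E_0\le2\theta m$. Adding the three bounds, and then using \eqref{eq:D} and \eqref{eq:Phi} again, we find that
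\begin{equation}\label{eq:small}
\mathcal E\le Ckm\varphi(\theta)\qquad\text{and}\qquad\Phi\le Ckm\varphi(\theta).
\end{equation}

\smallskip
\emph{Step 3: counting the cycles.}
Let $N_A$ be the number of components of $M\cup M'$ whose class is in $A$. Given $M$, the matching $M'_i$ has the conditional law of $M_i$ given $\chi$. For $i\in A$, apply Lemma~\ref{lem:upper}(b) to $M'_i$, with the weights $y$ and with $M_0=M_i$. For the remaining classes, apply Lemma~\ref{lem:upper}(a) with the weights $w$. Within each class,
\[
\sum_ew_e\log(1/y_e)=\sum_ew_e\log(1/w_e)+\sum_ed(w_e,y_e).
\]
Summing over the classes and averaging, we get
\[
H(M\mid\chi)+(\log2)\,\E N_A\le\E H(w)+D_2-m+2\Phi+\mathcal E.
\]
By \eqref{eq:lower} and \eqref{eq:small}, this gives $\E N_A\le Ckm\varphi(\theta)$. The classes in $B$ are treated in the same way with the sides exchanged. Some outcome of $(M,M')$ therefore gives the required partition.
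\end{proof}

\section{Monochromatic paths in hypercubes}

To apply Proposition~\ref{prop:round}, we need a suitable fractional matching of $Q_n$. The uniform one does not suffice, because an edge may have a colour that is rare at both of its ends. We first show how to avoid such edges. The use of random subcubes was suggested by the switching lemma for Boolean functions of low sensitivity in~\cite{GSTW}, although we need no result from that paper.

Let $1\le\ell\le n/2$, and let $X_1,\dots,X_\ell$ be subgraphs of $Q_n$. Choose a uniformly random sequence $j_1,\dots,j_\ell$ of distinct directions. Let $F_t(v)$ be the face through $v$ spanned by $j_1,\dots,j_t$, with $F_0(v)=\{v\}$. For $t\ge1$, call $F_t(v)$ \emph{blocked} if it contains an edge of $X_t$ in direction $j_t$.

The \emph{level} of $v$ is the largest $t\ge1$ for which $F_t(v)$ is not blocked, if there is one. In that case we match $v$ to its neighbour in direction $j_t$. This neighbour has the same faces $F_s$ as $v$ for all $s\ge t$, so it has the same level. We have thus defined a random matching.

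\begin{lemma}\label{lem:avoid}
If each $X_t$ has maximum degree at most $n/2^{\ell+1}$, then each vertex is unmatched with probability at most $2^{-\ell^2/2}$.
\end{lemma}

\begin{proof}
The face $F_t(v)$ is blocked exactly when some vertex of $F_{t-1}(v)$ meets an edge of $X_t$ in direction $j_t$. Given $j_1,\dots,j_{t-1}$, this has probability at most
\[
\frac{2^{t-1}\cdot n/2^{\ell+1}}{n-t+1}\le2^{t-\ell-1}.
\]
A vertex is unmatched only if all $\ell$ of its faces are blocked. The product of these bounds is $2^{-\ell(\ell+1)/2}$.
\end{proof}

Let $z_t(e)$ be the probability that $e$ belongs to the matching and its ends have level $t$. We shall use three properties of this quantity. It depends only on $X_t,\dots,X_\ell$. It vanishes for $e\in X_t$. It does not increase when edges are added to $X_t$.

Now fix an $r$-edge-colouring of $Q_n$ and an integer $D\ge1$. Let $\lambda_t(v,c)$ be the $D$th largest value of $z_t$ on the edges of colour $c$ at $v$, or $0$ if there are fewer than $D$ such edges.

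\begin{lemma}\label{lem:peel}
One can choose $X_1,\dots,X_\ell$, each of maximum degree at most $3rD\log_2n$, such that for every $t$ and every edge $e=uv$, of colour $c$ say,
\begin{equation}\label{eq:peel}
z_t(e)<n^{-2}\qquad\text{or}\qquad z_t(e)\le2\max\{\lambda_t(u,c),\lambda_t(v,c)\}.
\end{equation}
\end{lemma}

\begin{proof}
We choose $X_\ell,X_{\ell-1},\dots,X_1$ in this order, so that later choices do not affect the values $z_t$ already fixed. Start with $X_t$ empty. While some edge violates \eqref{eq:peel}, add it to $X_t$ and recompute $z_t$ and $\lambda_t$. A violating edge has positive weight and so is not yet in $X_t$. The process therefore stops.

Fix a vertex $v$, a colour $c$ and an integer $i\ge0$. Let $S$ be the set of edges of colour $c$ at $v$ whose weight lay in $(2^{-i-1},2^{-i}]$ when they were added. Just before the first edge of $S$ was added, we had $\lambda_t(v,c)<2^{-i-1}$. At that moment every edge of $S$ had weight greater than $2^{-i-1}$, since weights never increase. Thus $|S|<D$.

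Added edges have weight at least $n^{-2}$, so at most $2\log_2n+1\le3\log_2n$ values of $i$ occur. Summing over $i$ and $c$ gives the degree bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Put
\[
\ell=\bigl\lceil\sqrt{2\log_2n}\,\bigr\rceil,\qquad D=\Bigl\lfloor\frac{n}{3r\,2^{\ell+1}\log_2n}\Bigr\rfloor.
\]
If $D<4$, then $n\le Cr2^\ell\log n$, and the partition into single vertices suffices. So assume that $D\ge4$. Then $\ell\le n/2$. Put $\theta=4/D$, and take $X_1,\dots,X_\ell$ from Lemma~\ref{lem:peel}. By Lemma~\ref{lem:avoid}, the weights $\sum_tz_t(e)$ have sum between $1-1/n$ and $1$ at every vertex.

We share the weight of each edge between its two ends. Fix $t$ and an edge $e=uv$ of colour $c$. Abbreviate $z=z_t(e)$, $\lambda_u=\lambda_t(u,c)$ and $\lambda_v=\lambda_t(v,c)$. Let $z'=\min\{z,2\max\{\lambda_u,\lambda_v\}\}$. By \eqref{eq:peel}, $z-z'\le n^{-2}$. Moreover,
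\[
\tfrac12\min\{z,\lambda_u\}+\tfrac12\min\{z,\lambda_v\}\le z'\le2\lambda_u+2\lambda_v.
\]
We can therefore write $z'=\alpha_t(e,u)+\alpha_t(e,v)$ with
\[
\tfrac12\min\{z,\lambda_u\}\le\alpha_t(e,u)\le2\lambda_u,\qquad \tfrac12\min\{z,\lambda_v\}\le\alpha_t(e,v)\le2\lambda_v.
\]
If $\lambda_u>0$, then at least $D$ edges $f$ of colour $c$ at $u$ have $z_t(f)\ge\lambda_u$. Each of them has $\alpha_t(f,u)\ge\lambda_u/2$. So in all cases
\begin{equation}\label{eq:spread}
\alpha_t(e,u)\le\theta\sum_{f\ni u,\ f\text{ of colour }c}\alpha_t(f,u).
\end{equation}

Let $U$ and $V$ be the sets of even and odd vertices, and put $m=2^{n-1}$. Replace each edge $e=uv$ of colour $c$, with $u\in U$ and $v\in V$, by two parallel edges. The first has class $(c,U)$ and weight $\sum_t\alpha_t(e,u)$. The second has class $(c,V)$ and weight $\sum_t\alpha_t(e,v)$. Summing \eqref{eq:spread} over $t$ shows that class $(c,U)$ is $\theta$-spread on $U$ and that class $(c,V)$ is $\theta$-spread on $V$.

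The total weight at a vertex $v$ is $1-\delta_v$, where $0\le\delta_v\le(\ell+1)/n\le\theta$. The numbers $\delta_v$ have the same sum $\delta$ over $U$ as over $V$. If $\delta>0$, join each $u\in U$ to each $v\in V$ by an auxiliary edge of class $0$ and weight $\delta_u\delta_v/\delta$. We now have a fractional perfect matching in which class $0$ has weight $\delta\le\theta m$.

Proposition~\ref{prop:round}, with $k=2r$, gives a partition of $Q_n$ into at most $Crm\varphi(\theta)$ monochromatic paths. Finally, $1/n\le\theta\le Cr2^\ell(\log n)/n$, so $\varphi(\theta)\le Cr\Lambda(n)/n$.
\end{proof}

It remains to join the paths into one cycle. We adapt the classical construction of a Hamilton cycle in the product of a tree and a cycle~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We may assume that $n\ge4$. View $Q_n$ as the product of $Q_{n-2}$ and a $4$-cycle with vertex set $\mathbb Z_4$. For a vertex $v$ of $Q_{n-2}$ and $a\in\mathbb Z_4$, call the edge $(v,a)(v,a+1)$ the \emph{rung $a$ at $v$}.

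Colour each edge of $Q_{n-2}$ by the ordered list of the colours of its four copies. By Theorem~\ref{thm:part} with $r^4$ colours, $Q_{n-2}$ has a partition into $p\le Cr^8\Lambda(n)2^n/n$ paths, each of whose four copies is monochromatic. Extend these paths to a spanning tree $T$ by adding $p-1$ edges of a fixed Hamilton path of $Q_{n-2}$. Then $T$ has maximum degree at most $4$.

Call a vertex \emph{special} if it is an end of one of the $p$ paths or of an added edge. There are at most $4p$ special vertices. Deleting them from $T$ leaves at most $4p$ subpaths of the original paths, which we call \emph{pieces}. Each piece is joined to the rest of $T$ by exactly two edges, one at each end.

Contract the pieces to obtain a tree $T'$. Working outwards from a root, label the edges of $T'$ by elements of $\mathbb Z_4$ so that the edges at a special vertex get distinct labels and the two edges at a piece get consecutive labels.

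Over each special vertex, and over each piece with one vertex, take the $4$-cycle formed by its rungs. Now consider a longer piece, with label $a$ at its end $u$ and label $a+1$ at its end $u'$. Take its four copies, the rungs $a$ and $a+2$ at $u$, and the rungs $a+1$ and $a+3$ at $u'$. These form a single cycle. The cycles chosen so far partition the vertices of $Q_n$, and there is one for each vertex of $T'$.

For each edge of $T'$, corresponding to $uv\in T$ and labelled $a$, delete the rungs $a$ at $u$ and at $v$. Insert the edges $(u,a)(v,a)$ and $(u,a+1)(v,a+1)$ in their place. The labelling ensures that these rungs are present and that no rung is deleted twice. Since $T'$ is a tree, each such step merges two different cycles, and we end with a Hamilton cycle.

Colour switches occur only over special vertices and over ends of pieces. There are therefore at most $4(4p+8p)=48p$ of them. The statement about $h(n)$ follows from the lower bound in the Introduction.
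\end{proof}

\section{Antipodal paths in symmetric colourings}

We now prove Theorem~\ref{thm:sym}. From Wu and Yang~\cite{WY} we take the labelling of vertices by monochromatic components, the use of monotone paths, and the following chain-level form of the Borsuk--Ulam theorem. All chains have coefficients in $\mathbb F_2$.

\begin{lemma}[{special case of \cite[Lemma~3.1]{WY}}]\label{lem:dold}
Let $\mathcal C$ and $\mathcal D$ be finite-dimensional augmented chain complexes with involutions. Suppose that the augmented complex $\mathcal C$ is exact, and that the involution of $\mathcal D$ permutes a basis in each degree without fixed elements. Then there is no equivariant augmentation-preserving chain map $\mathcal C\to\mathcal D$.
\end{lemma}

Let $\mathcal R$ and $\mathcal B$ be the sets of red and blue components, including those with one vertex. Give each vertex $v$ the label $(R(v),B(v))$, consisting of the two components that contain it. The labels of adjacent vertices agree in at least one entry. A \emph{monotone path} in a face $F$ starts with all free coordinates equal to $0$ and changes each of them once.

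Let $\rho=(R_0,\dots,R_a)$ and $\beta=(B_0,\dots,B_b)$ be sequences of distinct red and blue components, with $a+b=\dim F$. A \emph{staircase} is a sequence of pairs $(R_i,B_j)$ that runs from $(R_0,B_0)$ to $(R_a,B_b)$ and increases one of the two indices by one at each step.

\begin{lemma}\label{lem:stair}
The parity of the number of monotone paths in $F$ whose labels form a given staircase depends only on $F$, $\rho$ and $\beta$.
\end{lemma}

\begin{proof}
It suffices to compare two staircases that differ in one position. There they pass from $(R_i,B_j)$ to $(R_{i+1},B_{j+1})$, one through $(R_{i+1},B_j)$ and the other through $(R_i,B_{j+1})$. Take a monotone path whose labels form either staircase, and exchange its two steps at this position. The label of the new middle vertex shares an entry with both $(R_i,B_j)$ and $(R_{i+1},B_{j+1})$. It is therefore one of the same two pairs. So the exchange is an involution without fixed points on the union of the two sets of paths.
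\end{proof}

Write $N_F(\rho,\beta)\in\mathbb F_2$ for this parity. Every pair $(R_i,B_j)$ lies on some staircase. Hence $N_F(\rho,\beta)=1$ implies that every $R_i$ meets every $B_j$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
As the colouring is symmetric, $\tau$ permutes $\mathcal R$ and $\mathcal B$. Let $\mathcal C$ be the cellular chain complex of the solid cube $[0,1]^n$. Its augmented complex is exact.

Write $[R_0,\dots,R_a]$ for the simplex of $2^{\mathcal R}$ with these vertices, read as $0$ if an entry is repeated. Use the same notation for $\mathcal B$. For a $k$-dimensional face $F$, define
\[
f(F)=\sum_{(v_0,\dots,v_k)}\ \sum_{a=0}^k\,[R(v_0),\dots,R(v_a)]\otimes[B(v_a),\dots,B(v_k)],
\]
where the first sum is over the monotone paths in $F$. This is the composition of the Freudenthal subdivision, the Alexander--Whitney diagonal, and the maps induced by the two labellings. It is therefore an augmentation-preserving chain map.

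In a nonzero term, $R$ changes at each of the first $a$ steps and $B$ changes at each later step. The labels of the path then form a staircase, and so
\[
f(F)=\sum_{\rho,\beta}N_F(\rho,\beta)\,[\rho]\otimes[\beta].
\]
Thus $f$ takes values in the subcomplex $\mathcal D$ spanned by those $\sigma\otimes\eta$ for which every member of $\sigma$ meets every member of $\eta$.

The antipodal map sends the monotone paths of $F$ to the reversals of the monotone paths of $\tau(F)$. The reversal of a staircase is a staircase for the reversed sequences. Lemma~\ref{lem:stair} therefore gives $f(\tau(F))=\tau f(F)$. By Lemma~\ref{lem:dold}, some basis element $\sigma\otimes\eta$ of $\mathcal D$ is fixed by $\tau$.

Choose $R\in\sigma$, $B\in\eta$ and $v\in R\cap B$. Since $\tau(B)\in\eta$, there is a vertex $u\in R\cap\tau(B)$. A red path joins $v$ to $u$, and a blue path joins $u$ to $\tau(v)$. Follow the red path until it first meets the blue one, and then follow the blue path. This gives a path from $v$ to $\tau(v)$ with at most one switch.
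\end{proof}

\section{Concluding remarks}

We have determined $h(n)$ up to the factor $\Lambda(n)$, and we expect that $h(n)=\Theta(2^n/n)$. Most of the loss comes from Lemma~\ref{lem:avoid}, in which a single forbidden edge blocks a whole face. A version of that lemma allowing degrees linear in $n$, with the monotonicity used in Lemma~\ref{lem:peel}, would leave only a polylogarithmic gap.

The one-switch and geodesic conjectures remain open. Theorem~\ref{thm:sym} does restrict the possible counterexamples to the first. Suppose that no two opposite edges are both red. Recolouring one edge of each blue pair red gives an antipodal colouring, and the theorem of Wu and Yang then gives a blue path between antipodes. The same argument applies with the colours exchanged. A counterexample must therefore contain pairs of opposite edges of all three kinds: both red, both blue, and one of each colour.

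\begin{thebibliography}{99}

\bibitem{BP} V.~Batagelj and T.~Pisanski, Hamiltonian cycles in the Cartesian product of a tree and a cycle, \emph{Discrete Math.} 38 (1982), 311--312.

\bibitem{CDG} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, Cycle-factors of regular graphs, preprint, 2025.

\bibitem{CK} B.~Cuckler and J.~Kahn, Entropy bounds for perfect matchings and Hamiltonian cycles, \emph{Combinatorica} 29 (2009), 327--335.

\bibitem{Dj} V.~Djaljapayan, Antipodal paths: a short proof by counting intersections, arXiv:2611.16243, 2026.

\bibitem{Dv} V.~Dvo\v{r}\'ak, A note on Norine's antipodal-colouring conjecture, \emph{Electron. J. Combin.} 27 (2020), P2.26.

\bibitem{Dz} A.~D\v{z}avoronok, Monochromatic paths and a topological approach to Norine's conjecture, arXiv:2606.04181, 2026.

\bibitem{Eg} G.~P.~Egorychev, The solution of van der Waerden's problem for permanents, \emph{Adv. Math.} 42 (1981), 299--305.

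\bibitem{Fa} D.~I.~Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, \emph{Mat. Zametki} 29 (1981), 931--938.

\bibitem{FS} T.~Feder and C.~Subi, On hypercube labellings and antipodal monochromatic paths, \emph{Discrete Appl. Math.} 161 (2013), 1421--1426.

\bibitem{GSTW} P.~Gopalan, R.~A.~Servedio, A.~Tal and A.~Wigderson, Degree and sensitivity: tails of two distributions, preprint, 2016.

\bibitem{Ho} L.~Hollom, Hypercube geodesics with few colour changes, arXiv:2605.20184, 2026.

\bibitem{KPSS} M.~Kirchweger, T.~Peitl, B.~Subercaseaux and S.~Szeider, From the finite to the infinite: sharper asymptotic bounds on Norin's conjecture via SAT, arXiv:2511.08386, 2025.

\bibitem{LL} I.~Leader and E.~Long, Long geodesics in subgraphs of the cube, \emph{Discrete Math.} 326 (2014), 29--33.

\bibitem{LSW} N.~Linial, A.~Samorodnitsky and A.~Wigderson, A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica} 20 (2000), 545--568.

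\bibitem{Norine} S.~Norine, Edge-antipodal colorings of cubes, Open Problem Garden, 2008.

\bibitem{Ra} J.~Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{SK} R.~Sinkhorn and P.~Knopp, Concerning nonnegative matrices and doubly stochastic matrices, \emph{Pacific J. Math.} 21 (1967), 343--348.

\bibitem{So} D.~Solt\'esz, On the 1-switch conjecture in the hypercube and other graphs, arXiv:1504.05987, 2015.

\bibitem{WY} H.~Wu and N.~Yang, A chain-level Borsuk--Ulam obstruction proof of Norine's antipodal-coloring conjecture, arXiv:2607.19276, 2026.

\end{thebibliography}

\end{document}
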